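\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pc}{\mathbb{P}^3_\circ}

\begin{document}
\title{Primitive points and the volume of graph drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grid drawing of a graph places its vertices in $\mathbb{Z}^3$ so that its edges, drawn as line segments, do not cross. We prove that for any fixed $\varepsilon>0$ and all $D\leq n^{1-\varepsilon}$, some graph with $n$ vertices and maximum degree at most $D$ requires a box of volume $\Omega(D^2n)$. The dependence on $D$ in the upper bound $O(D^2n\log n)$ of Balogh and White is therefore optimal, which answers a question of theirs. We also prove that every graph with $n$ vertices and $k\geq n$ edges has a grid drawing of volume $O(kn)$, which answers a question of Dujmovi\'c and Wood. Both proofs sort the primitive lattice points by their $1$-norm, as in the packing problem solved by Deza and Pournin.
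\end{abstract}
\maketitle

\section{Introduction}

Realizing a combinatorial object with small integer coordinates is a recurring problem in discrete geometry. It has been studied for polygons, for polytopes and, with motivations from circuit design and visualization, for graphs. A \emph{grid drawing} of a graph sends its vertices to distinct points of $\mathbb{Z}^3$ and its edges to line segments, in such a way that an edge contains no vertex besides its ends and two edges meet only in a common end. Its \emph{volume} is the number of lattice points in the smallest axis-parallel box that contains it. Every graph with $n$ vertices has a grid drawing of volume $O(n^3)$, which is optimal for complete graphs \cite{CELR}. The bound drops to $O(n^2)$ when the chromatic number is bounded \cite{PTT}, and to $O(n)$ for planar graphs \cite{DJMMUW}.

A natural parameter between these extremes is the degree. Denote by $\nu(n,D)$ the least volume that suffices to draw every graph with $n$ vertices and maximum degree at most $D$. A graph is \emph{$D$-degenerate} when its vertices can be ordered so that each has at most $D$ earlier neighbors. Improving on \cite{DW}, Balogh and White proved the following \cite[Theorem 1]{BW}: a $D$-degenerate graph with $n$ vertices and $k\geq n$ edges has a grid drawing in a cube of volume
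\begin{equation}\label{eq.BW}
O(Dk\log n).
\end{equation}
In particular, $\nu(n,D)=O(D^2n\log n)$. The lower bounds we know of are much smaller. The volume is at least an eighth of the number of edges \cite{BCMW} and a clique requires a cubic volume, so that $\nu(n,D)=\Omega(Dn+D^3)$. When $D=\sqrt n$, this leaves a gap between $n^{3/2}$ and $n^2\log n$.

Balogh and White ask whether the dependence on $D$ in (\ref{eq.BW}) can be improved \cite[Section 4]{BW}. Our first result, proven in Sections \ref{sec.3} and \ref{sec.4}, shows that it cannot.

\begin{thm}\label{thm.1}
There is a constant $c>0$ such that, whenever $1\leq D<n$,
$$
\nu(n,D)\geq cD^2n\,\frac{\log(2n/D)}{\log n}.
$$
In particular, $\nu(n,D)\geq c\varepsilon D^2n$ when $D\leq n^{1-\varepsilon}$.
\end{thm}

Dujmovi\'c and Wood \cite{DW} asked whether every graph with $n$ vertices and $k$ edges can be drawn in volume $O(kn)$. As noted in \cite{BW}, the bound (\ref{eq.BW}) settles this only when $D=O(n/\log n)$. In Sections \ref{sec.5} and \ref{sec.6}, we remove the logarithm for dense graphs.

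\begin{thm}\label{thm.2}
A $D$-degenerate graph with $n$ vertices and $k$ edges has a grid drawing in a cube of volume $O(Dk+n^{2.997})$.
\end{thm}

The question of Dujmovi\'c and Wood therefore has a positive answer.

\begin{thm}\label{thm.3}
A graph with $n$ vertices and $k\geq n$ edges has a grid drawing in a cube of volume $O(kn)$.
\end{thm}

A counting step behind these results has a parallel in the primitive point packing problem of Deza and Pournin \cite{DP}. They look for as many pairwise non-parallel lattice vectors as possible under a budget on the coordinates. Their solution takes the primitive points by increasing $1$-norm, counts them one sphere at a time, and matches the result with an averaging bound. There, the primitive points are the generators of a zonotope. Here, they are the normals of lattice planes, and the $1$-norm of a normal measures how many planes are needed to slice a cube.

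Apart from the first few, the $j$-th primitive point in this order slices a box of volume $V$ into $O((jV)^{1/3})$ planes. By averaging, any $n$ points in the box form $\Omega(n^4/(jV))$ quadruples within these planes, as long as there are far fewer planes than points. Summing over $j$ produces a logarithm, which offsets the $e^{O(n\log n)}$ ways of placing the vertices of a random graph. For sparse graphs, the primitive points of $\mathbb{Z}^2$ play the same role, through a count due to Dujmovi\'c, Morin, and Sheffer \cite{DMS}. In the upper bound, the same harmonic sum is the source of the logarithm in (\ref{eq.BW}), and we show that the remaining error terms are convergent sums over the primitive points.

The estimates on primitive points are established in Section \ref{sec.2}. Theorem \ref{thm.3} is proven in Section \ref{sec.7}, where we also show that $\nu(n,D)$ has order exactly $D^2n$ when $n^{0.9985}\leq D\leq n^{1-\varepsilon}$. For smaller $D$, our lower bound and (\ref{eq.BW}) differ by a factor $\log n$, which we do not address. Throughout, logarithms are natural and $C$ denotes an absolute constant that may change from line to line.

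\section{The number of primitive normals in a cross-polytope}\label{sec.2}

As in \cite{DP}, let $\Pc$ be the set of the points of $\mathbb{Z}^3$ whose coordinates are relatively prime and whose first non-zero coordinate is positive. Its elements are pairwise non-parallel. We represent by them both the directions of lattice lines and the normals of lattice planes.

Consider a box with $s_1\leq s_2\leq s_3$ lattice points along its sides, and put
$$
w(a)=s_1|a_1|+s_2|a_2|+s_3|a_3|.
$$
The map $x\mapsto a\cdot x$ takes at most $w(a)$ values on the lattice points of the box. Hence, these points lie in at most $w(a)$ planes orthogonal to $a$.

\begin{lem}\label{lem.count}
If $w\geq3s_2$, then at least $w^3/(216s_1s_2s_3)$ points $a$ of $\Pc$ satisfy $w(a)\leq w$.
\end{lem}
\begin{proof}
Let $A_i=\lfloor w/(3s_i)\rfloor$. As the inverse squares of the primes sum to less than $1/2$, at least $A_1A_2/2$ pairs with $1\leq a_1\leq A_1$ and $1\leq a_2\leq A_2$ are relatively prime. Complete them by any $a_3$ from $0$ to $A_3$. The result follows since $A_i\geq w/(6s_i)$ for $i=1,2$ and $A_3+1\geq w/(3s_3)$.
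\end{proof}

Now consider the cube $Q=\{1,\ldots,m\}^3$, where $m\geq2$, and denote
$$
\theta(a)=\frac{1}{m\|a\|_1}.
$$
A \emph{grid plane} is a plane spanned by points of $Q$. If $\pi$ is a grid plane with normal $a\in\Pc$, we write $\theta(\pi)=\theta(a)$. The first part of the next lemma is, up to the constant, also in \cite{BW}.

\begin{lem}\label{lem.plane}
The following hold.
\begin{itemize}
\item[(i)] A grid plane $\pi$ contains at most $32m^3\theta(\pi)$ points of $Q$. In particular, its normal has $1$-norm at most $11m^2$.
\item[(ii)] For $u\in\Pc$ and $r>0$, at most $1+33r^2/\|u\|_1$ points of $\Pc$ of $1$-norm at most $r$ are orthogonal to $u$.
\end{itemize}
\end{lem}
\begin{proof}
In a lattice plane with primitive normal $a$, the lattice has covolume $\|a\|_2\geq\|a\|_1/\sqrt3$. By Pick's formula, the convex hull of $h$ lattice points of this plane, not all collinear, has area at least $h\|a\|_2/6$. For (i), note that a section of the cube has area at most $3m^2$. For (ii), apply this to the disc of radius $r$ in $u^\perp$. If the lattice points of the disc are collinear, at most one of them is in $\Pc$.
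\end{proof}

By \cite[Theorem 1.1]{DP}, the number of points of $1$-norm $q\geq2$ in $\Pc$ is $2J_2(q)$, where $J_2$ is Jordan's totient function, and three points have $1$-norm $1$. We only need that this number is at most $3q^2$. Summing over $q$ gives the following.

\begin{prop}\label{prop.sums}
For any $\eta>0$, the sums below, taken over $a\in\Pc$, satisfy
\begin{itemize}
\item[(i)] $\sum_{\theta(a)\geq\eta}\theta(a)^j\leq C\eta^{j-3}/m^3$ when $j$ is $1$ or $2$,
\item[(ii)] $\sum_{\theta(a)<\eta}\theta(a)^j\leq C\eta^{j-3}/m^3$ when $j$ is $4$ or $5$,
\item[(iii)] $\sum_{\|a\|_1\leq11m^2}\theta(a)^3\leq C(\log m)/m^3$ and $\sum\theta(a)^6\leq C/m^6$.
\end{itemize}
\end{prop}

\section{A lower bound on $\nu(n,D)$ when $D\leq n^{0.45}$}\label{sec.3}

In this section and the next, $G$ is the random graph on $\{1,\ldots,n\}$ in which each pair is an edge, independently, with probability $D/(2n)$. A \emph{placement} is an injective map from $\{1,\ldots,n\}$ to the lattice points of a box. We fix a placement, identify the vertices with their images, and bound the probability that it is a grid drawing of $G$.

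We first count independent sets by the method of Kleitman and Winston \cite{KW}.

\begin{lem}\label{lem.KW}
Let $0<\beta<1$ and $B\geq0$. Consider a graph with at most $M$ vertices in which, for all $h\geq1$, every induced subgraph with $h$ vertices has a vertex of degree at least $\beta h-B$. The number of its independent sets of size $N$ is at most
$$
(1-\beta)^{\binom N2}\frac{\left(M+NB(1-\beta)^{-N}\right)^N}{N!}.
$$
\end{lem}
\begin{proof}
Put $b_0=0$ and $b_j=(b_{j-1}+B)/(1-\beta)$, so that $b_N\leq NB(1-\beta)^{-N}$. We show by induction on $h$ that an induced subgraph with $h$ vertices has at most $(1-\beta)^{\binom j2}(h+b_j)^j/j!$ independent sets of size $j$. This is clear when $h$ or $j$ is zero.

Otherwise, pick a vertex of degree at least $\beta h-B$ and let $y=h-1+b_j$. The number $h'$ of the other vertices that are not adjacent to it satisfies $h'+b_{j-1}\leq(1-\beta)y$. Counting separately the independent sets that avoid this vertex and the ones that contain it gives the bound
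$$
(1-\beta)^{\binom j2}\frac{y^j+jy^{j-1}}{j!}\leq(1-\beta)^{\binom j2}\frac{(y+1)^j}{j!}.\qedhere
$$
\end{proof}

Call a pair of vertices \emph{visible} when its segment contains no other vertex. Let $H$ be the graph on the visible pairs in which two pairs are adjacent when their segments share an interior point. That point is unique, since otherwise one of the two segments would contain an end of the other in its interior. The following is the argument of \cite[Section 2.1]{DMS}.

\begin{lem}\label{lem.DMS}
If $n$ is large and the box has volume at most $V$, then $H$ satisfies the assumption of Lemma \ref{lem.KW} with $\beta=\log n/(500V)$ and $B=n^{1/50}$.
\end{lem}
\begin{proof}
Consider $h$ visible pairs and an integer $q\geq2$. There are $\varphi(q)$ primitive points $(i,j)$ of $1$-norm $q$ with positive coordinates, where $\varphi$ is Euler's function. On each pair $\{x,y\}$, they mark $\varphi(q)$ distinct interior points $(ix+jy)/q$. The box contains at most $q^3V$ points of $\frac1q\mathbb{Z}^3$. By the Cauchy--Schwarz inequality, at least
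$$
\frac{h^2\varphi(q)^2}{q^3V}-h\varphi(q)
$$
ordered couples of distinct pairs share a marked point. The position of this point on either segment determines $q$, so no couple is counted for two values of $q$.

We sum over $2\leq q\leq q_0=\lfloor n^{1/100}\rfloor$. It follows from \cite[Theorem 330]{HW} that $\sum\varphi(q)/q^2\sim6\log q_0/\pi^2$. By the Cauchy--Schwarz inequality again,
$$
\sum\frac{\varphi(q)^2}{q^3}\geq\frac{\left(\sum\varphi(q)/q^2\right)^2}{\sum1/q}\geq\frac{\log n}{500}
$$
for large $n$. Hence, the average degree among the $h$ pairs is at least $\beta h-q_0^2$.
\end{proof}

\begin{prop}\label{prop.sparse}
Assume that $n$ is large, that $10^5\leq D\leq n^{0.45}$, and that the box has volume at most $V=10^{-6}D^2n$. The probability that $G$ has at least $Dn/8$ edges and is drawn by the placement is at most $e^{-5n\log n}$.
\end{prop}
\begin{proof}
Let $N=\lceil Dn/8\rceil$ and $M=\binom n2$, and take $\beta$ and $B$ from Lemma \ref{lem.DMS}. Then $\beta N\leq(\log n)/100$, and therefore $NB(1-\beta)^{-N}\leq Nn^{1/25}$. Moreover, $\beta\binom N2\geq15n\log n$.

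Given that $G$ has at least $N$ edges, $N$ of them picked at random form a uniformly distributed set of $N$ pairs. If the placement draws $G$, this is an independent set of $H$. By Lemma \ref{lem.KW}, the probability of that event is at most
$$
e^{-15n\log n}\left(\frac{M+Nn^{1/25}}{M-N}\right)^N.
$$
As $N\leq n^{1.45}$, the last factor is at most $\exp(Cn^{0.94})$.
\end{proof}

\section{A lower bound on $\nu(n,D)$ when $D>n^{0.45}$}\label{sec.4}

In this range the volume may exceed $n^2$, and the rational points of the box are too numerous to force crossings. We use planes instead. Denote $t=2n/D$, so that the edge probability is $1/t$.

A \emph{crossing} is made up of two disjoint pairs of vertices whose closed segments meet. Consider $Z$ crossings such that no pair belongs to more than $\Delta$ of them. If the placement draws $G$, none of them consists of two edges. By Janson's inequality \cite[Theorem 2.18(ii)]{JLR}, this happens with probability at most
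\begin{equation}\label{eq.J}
\exp\left(-\frac{Z}{t^2(1+2\Delta/t)}\right).
\end{equation}

\begin{lem}\label{lem.groups}
Assume that the vertices lie in at most $w$ parallel planes and that $150\leq r\leq n/(2w)$. There are disjoint groups of $r$ vertices, each within one of these planes, that together contain at least $nr^3/250$ crossings. A pair belongs to at most $r^2/2$ of these crossings.
\end{lem}
\begin{proof}
Split the vertices of each plane into groups of size $r$, leaving fewer than $r$ of them aside. This gives at least $n/(2r)$ groups. Any five coplanar points contain a crossing: either three of them are collinear or four are in convex position. Hence, a group contains at least $\binom r5/(r-4)\geq r^4/125$ crossings. The last assertion is immediate.
\end{proof}

The difficulty is that one pair may lie in planes with many different normals. We show that if this happens often, then many pairs are parallel, which also produces crossings.

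\begin{prop}\label{prop.dense}
There is a constant $t_0$ with the following property. Assume that $n$ is large, that $t_0\leq t\leq2n^{0.55}$, and that the box has volume at most
$$
V=\frac{\delta n^3}{t^2},\qquad\text{where }\delta=10^{-9}\frac{\log t}{\log n}.
$$
The placement draws $G$ with probability at most $e^{-5n\log n}$.
\end{prop}
\begin{proof}
Let $s_1\leq s_2\leq s_3$ be the sides of the box and $r=\lceil2500t\log n\rceil$. If $s_1\leq n/(2r)$, apply Lemma \ref{lem.groups} to the planes orthogonal to the shortest side. Then (\ref{eq.J}) is at most $e^{-nr/(500t)}$, as desired. We can thus assume that $s_1>n/(2r)$, and hence that
$$
s_2^2\leq\frac{V}{s_1}\leq\frac{n^2\log t}{t}.
$$

List the points of $\Pc$ as $a^1,a^2,\ldots$ by increasing value of $w(a)$. We only use the indices $j$ such that $t^{0.53}/\delta\leq j\leq J$, where $J=t^{0.56}/\delta$. For these,
$$
w_j=6(jV)^{1/3}\geq6nt^{-0.49}\geq3s_2
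$$
when $t_0$ is large. By Lemma \ref{lem.count}, $w(a^j)\leq w_j$. Put
$$
r_j=\left\lfloor\frac{n}{2w_j}\right\rfloor=\left\lfloor\frac1{12}\left(\frac{t^2}{j\delta}\right)^{1/3}\right\rfloor.
$$
When $t_0$ is large, $150\leq r_j\leq\sqrt t$ and $r_j^3\geq t^2/(13^3j\delta)$, while $\sum1/j\geq(\log t)/40$. Apply Lemma \ref{lem.groups} to each normal $a^j$ with groups of size $r_j$. The number of crossings in the groups, counted once for each group that contains them, is at least
\begin{equation}\label{eq.Y}
\sum_j\frac{nr_j^3}{250}\geq40nt^2\log n.
\end{equation}

For a direction $u$, let $m_u$ be the number of our normals that are orthogonal to $u$. Call a pair \emph{shared} when its direction satisfies $m_u\geq2$. A pair that is not shared lies in at most one group. If at least $20nt^2\log n$ crossings in the groups involve no shared pair, we conclude by (\ref{eq.J}) with $\Delta=t/2$.

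Assume this is not the case. A pair belongs to at most $t/2$ crossings within a given group. By (\ref{eq.Y}), there are then at least $40nt\log n$ incidences between a group and a shared pair that it contains. For each $u$ with $m_u\geq2$, choose the normal whose groups contain the most pairs of direction $u$. Let $E_u$ be the set of these pairs. Each vertex belongs to at most $\sqrt t$ pairs of $E_u$, and
$$
\sum_um_u|E_u|\geq40nt\log n.
$$

Two distinct normals are orthogonal to exactly one direction. Hence, over the same directions, $\sum m_u^2\leq2\sum m_u(m_u-1)\leq2J^2$. As $J\leq10^9t^{0.56}\log n$, the Cauchy--Schwarz inequality gives
$$
\sum_u|E_u|^2\geq\frac{n^2t^{0.88}}{C}.
$$
This sum counts the ordered couples of pairs from a same set $E_u$. The groups contain at most $Jn\sqrt t$ pairs, so at most $2Jnt=o(n^2t^{0.88})$ of these couples consist of two pairs with a common vertex.

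Write any other couple as $\{x,x'\}$, $\{y,y'\}$, where $x'-x=\lambda(y'-y)$ and $\lambda>0$. Then $x'+\lambda y=x+\lambda y'$, so $\{x,y'\}$ and $\{x',y\}$ form a crossing. A crossing arises from at most four ordered couples. We thus obtain $Z\geq n^2t^{0.88}/C$ crossings.

A given pair belongs to at most $\Delta=Jt$ of them. Indeed, the partner of its first vertex is one of the at most $J\sqrt t$ vertices that share a group with it. This choice determines $u$ and leaves at most $\sqrt t$ choices for the partner of its second vertex. Therefore,
$$
\frac{Z}{t^2(1+2\Delta/t)}\geq\frac{n^2}{Ct^{1.68}\log n}\geq\frac{n^{1.07}}{C},
$$
and (\ref{eq.J}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Note that $\log(2n/D)\leq2\log n$. If $D<10^5$ or $n$ is bounded, the theorem follows from $\nu(n,D)\geq n$. A plane contains at most four vertices in a drawing of a clique, so $\nu(n,D)\geq D^3/64$. This settles the case $t<t_0$.

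In the remaining cases, let $V$ be the volume in Proposition \ref{prop.sparse} if $D\leq n^{0.45}$, and the one in Proposition \ref{prop.dense} otherwise. As $V\leq n^3$, there are at most $n^9n^{3n}\leq e^{4n\log n}$ placements in boxes of volume at most $V$, up to translation. By Chernoff's bound, $G$ has fewer than $Dn/8$ edges with probability at most $e^{-n}$. Hence,
\begin{equation}\label{eq.prob}
\Pr\left[G\text{ has a grid drawing of volume at most }V\right]\leq e^{-n}+e^{-n\log n}<2^{-n}.
\end{equation}

By Markov's inequality, each vertex has degree at most $D$ with probability at least $1/2$. These events are decreasing in the edge set, so by Harris' inequality they all hold with probability at least $2^{-n}$. Some graph of maximum degree at most $D$ therefore has no grid drawing of volume at most $V$.
\end{proof}

\section{Transversals that avoid conflicts}\label{sec.5}

We now turn to Theorem \ref{thm.2}. As in \cite{BW}, each vertex will receive a list of candidate positions. This section shows how to choose among them. The reweighting we use goes back to Johansson's coloring of triangle-free graphs (see \cite[Chapter 13]{MR}, and \cite{FM} for hypergraphs). We give a complete proof because our constraints overlap heavily within a plane.

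Consider pairwise disjoint \emph{lists} $X_1,\ldots,X_n$ of $L$ points each, and a family of subsets of their union, called \emph{blocks}. The \emph{incidence graph} joins each point to the list and to the blocks that contain it. We assume that it has no cycle of length at most $12$. Hence,
\begin{itemize}
\item[$(\ast)$] two nodes are joined by at most one non-backtracking walk of length at most $6$.
\end{itemize}
In particular, a block meets a list at most once, and two points lie in at most one block.

We are given a family of \emph{conflicts}, each a set of two, three, or four points of a block. The points of a conflict are ordered according to their lists. Let $\alpha(x)$ be the number of four-point conflicts whose last point is $x$, and put
$$
\omega(x)=\sum_FL^{1-|F|}+\sum_{\{F,F'\}}L^{1-|F\cup F'|}.
$$
The first sum is over the conflicts of two or three points whose last point is $x$. The second is over the pairs of distinct four-point conflicts that lie in a same block and both have $x$ as their last point.

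\begin{thm}\label{thm.trans}
Let $\gamma=2^{-24}$ and $L\geq(120\log2n)^2$. If every point $x$ satisfies
\begin{equation}\label{eq.cond}
\alpha(x)\leq\gamma L^3\log L\qquad\text{and}\qquad\omega(x)\leq\gamma,
\end{equation}
then one can choose a point in each list so that no conflict is entirely chosen.
\end{thm}
\begin{proof}
We process the lists in order. Each point $x$ has a weight $W_\pi(x)$, initially $1$, for every block $\pi$ that contains it. Let $U(x)$ be the product of these weights, and $U_\pi(x)$ the same product without the factor $W_\pi(x)$. A point is \emph{retired} as soon as $U(x)>\sqrt L$ or one of its weights exceeds $2$. Its weights are never modified afterwards.

Step $v$ goes as follows. A point of $X_v$ is \emph{eligible} when it is not retired and does not complete a conflict with the points already chosen. If the values $U(y)$ of the eligible points sum to less than $L/2$, the process halts and all quantities stay constant from then on. Otherwise, one eligible point $y$ is chosen, with probability $\rho(y)$ proportional to $U(y)$. Put $\rho(y)=0$ for the other points of $X_v$. For any block $\pi$ that contains $y$,
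\begin{equation}\label{eq.rho}
\rho(y)\leq\frac{4U_\pi(y)}{L}\qquad\text{and}\qquad\rho(y)\leq\frac{2}{\sqrt L}\leq\frac1{10}.
\end{equation}

Next, consider a point $x$ in a later list that is not retired. Suppose that a conflict in a block $\pi$ consists of $x$, of a point $y\in X_v$, and of two points chosen at earlier steps. We then say that $y$ \emph{threatens} $x$. In this case $W_\pi(x)$ is set to $0$ if $y$ is chosen, and is divided by $1-\rho(y)$ otherwise. By $(\ast)$, at most one point of $X_v$ threatens $x$. Hence, $U(x)$ and $U_\pi(x)$ are martingales, and at all times
$$
U(x)\leq2\sqrt L\qquad\text{and}\qquad W_\pi(x)\leq4.
$$

It suffices to show that the process halts at step $v$ with probability less than $1/n$. We fix $v$ and follow the process up to the end of step $v-1$. We will repeatedly use the following remark: a product of non-negative martingales, or supermartingales, is again one if at each step only one predetermined factor can change.

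Let us first bound the total weight of $X_v$. For $x\in X_v$, the value $U(x)$ can change at step $\tau$ only if there is a non-backtracking walk $X_v,x,\pi,y,X_\tau$. By $(\ast)$, this holds for at most one $x$. Therefore,
$$
\prod_{x\in X_v}\left(1-\frac{U(x)}{16\sqrt L}\right)
$$
is a martingale, with initial value at most $e^{-\sqrt L/16}$. As $1-z\geq e^{-9z/8}$ for $0\leq z\leq1/8$, Markov's inequality gives
\begin{equation}\label{eq.total}
\Pr\Big[\sum_{x\in X_v}U(x)\leq3L/4\Big]\leq e^{-5\sqrt L/512}.
\end{equation}

We now bound the weight of the points that are not eligible. Consider $x\in X_v$, a block $\pi$ that contains $x$, and a set $S$ of points of $\pi$ from earlier lists, some of which are \emph{marked}. For $y\in S$, let $\xi(y)=4U_\pi(y)/L$ until the step of its list is performed. From then on, $\xi(y)$ is $\rho(y)$ if $y$ is marked, and the indicator that $y$ was chosen otherwise. By (\ref{eq.rho}), $\xi(y)$ is a supermartingale. Denote
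$$
Y(x,S)=U_\pi(x)\prod_{y\in S}\xi(y).
$$

The factor that corresponds to a point $y\in S\cup\{x\}$ can change at step $\tau$ only if there is a non-backtracking walk of the form $\pi,y,X_\tau$ or $\pi,y,\pi',z,X_\tau$. By $(\ast)$, this holds for at most one $y$. Hence, $Y(x,S)$ is a supermartingale with initial value $(4/L)^{|S|}$. Let $Y(x)$ be the sum of the following terms, where $F$ and $F'$ are conflicts with last point $x$:
\begin{itemize}
\item[(a)] $4Y(x,F\setminus\{x\})$ for each $F$ with two or three points, with no mark;
\item[(b)] $(16/\log L)\,Y(x,F\setminus\{x\})$ for each $F$ with four points, its third point being marked;
\item[(c)] $120\,Y(x,(F\cup F')\setminus\{x\})$ for each pair of distinct four-point conflicts in a same block, their third points being marked.
\end{itemize}
By (\ref{eq.cond}), the initial value of $Y(x)$ is at most $(2^{19}+2^{10})\gamma\leq1/16$.

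We claim that if step $v$ is reached and $x$ is not eligible, then $Y(x)\geq U(x)$. We can assume that $U(x)>0$. Recall that $U_\pi(x)\geq U(x)/4$ and that $1/(1-\rho)\leq e^{2\rho}$ when $\rho\leq1/10$. There are three cases.

If $x$ is not retired, it completes a conflict. This conflict has at most three points because $U(x)>0$, and its term (a) is at least $U(x)$. If $U(x)>\sqrt L$, the values $\rho(y)$ of the points that threatened $x$ sum to at least $(\log L)/4$. The terms (b) then sum to at least $U(x)$. Finally, if $W_\pi(x)>2$, the values $\rho(y)$ of the points of $\pi$ that threatened $x$ sum to more than $1/3$. As each is at most $1/10$, their pairwise products sum to more than $1/30$, and the terms (c) sum to at least $U(x)$. This proves the claim.

The value $Y(x)$ can change at step $\tau$ only if a non-backtracking walk of length at most $6$ goes from $X_v$ to $X_\tau$ with $x$ as its second node. By $(\ast)$,
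$$
\prod_{x\in X_v}\left(1+\frac{Y(x)}{2\sqrt L}\right)
$$
is therefore a supermartingale, with initial value at most $e^{\sqrt L/32}$. Suppose that step $v$ is reached and that the values $U(x)$ of the non-eligible points sum to at least $L/4$. Since $1+z\geq2^z$ for $0\leq z\leq1$, the claim shows that this product is then at least $2^{\sqrt L/8}$. That has probability at most $e^{-\sqrt L/20}$.

Together with (\ref{eq.total}), this bounds the probability of halting at step $v$ by $2e^{-\sqrt L/110}$, which is less than $1/n$.
\end{proof}

\section{The geometry of sparse subsets of a cube}\label{sec.6}

The blocks will be the planes that contain at least four candidate positions. We obtain the required girth by passing to a random subset of the cube and deleting a few points, a standard device for uncrowded hypergraphs \cite{DLR}. In this section $n$ is large, $n^{0.999}\leq m\leq n$, and
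$$
L=\lceil n^{0.001}\rceil,\qquad\Lambda=\frac{6nL}{m}\leq12n^{0.002}.
$$

\begin{lem}\label{lem.points}
There is a set $P$ of at least $3nL$ points of $Q$, no three collinear, such that
\begin{itemize}
\item[(i)] a grid plane $\pi$ contains at most $C\max\{nL\theta(\pi),L^{1/10}\}$ points of $P$,
\item[(ii)] a point of $P$ belongs to at most $R=C\Lambda^3\log m$ coplanar quadruples of $P$,
\item[(iii)] the incidence graph between $P$ and the planes that contain at least four of its points has no cycle of length at most $12$.
\end{itemize}
\end{lem}
\begin{proof}
Select each point of $Q$ independently with probability $\sigma=\Lambda/m^2=6nL/m^3$. With probability tending to $1$, at least $5nL$ points are selected and (i) holds. This follows from Lemma \ref{lem.plane} and Chernoff's bound, as there are at most $m^9$ grid planes. Write $\mu(\pi)=\sigma|\pi\cap Q|$. By Lemma \ref{lem.plane} and Proposition \ref{prop.sums}(iii), for every $x\in Q$,
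\begin{equation}\label{eq.row}
\sum_{\pi\ni x}\mu(\pi)^3\leq C\Lambda^3\log m.
\end{equation}
The expected number of selected quadruples within a grid plane is therefore at most $CnL\Lambda^3\log m$. If the constant in $R$ is large enough, then with probability at least $9/10$ at most $nL$ selected points belong to more than $R$ of them. We delete these points.

Let $A=m^{1/20}$. We also delete one point from each selected configuration of the four kinds below, after checking that their expected number is $o(nL)$.

\emph{Collinear triples.} A line whose direction has $1$-norm $q$ and that passes through a point of $Q$ contains at most $3m/q$ other points of $Q$. Hence, $Q$ contains at most $Cm^6$ collinear triples, and the expected number of selected ones is at most $C\Lambda^3$.

\emph{Pairs whose direction has $1$-norm at most $A$.} In the same way, their expected number is at most $C\Lambda^2A^2$.

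\emph{Cycles with short normals.} These consist of distinct points $x_1,\ldots,x_\ell$ and distinct grid planes $\pi_1,\ldots,\pi_\ell$ with normals of $1$-norm at most $A$, such that $\pi_i$ contains $x_i$ and $x_{i+1}$. Here $2\leq\ell\leq6$ and the indices are cyclic. There are at most $(CA^3)^\ell$ choices for the normals, $m^3$ for $x_1$, and $m^2$ for each of $x_2,\ldots,x_{\ell-1}$. There are at most $m$ choices for $x_\ell$, as it lies on the line $\pi_{\ell-1}\cap\pi_\ell$. The expected number is thus at most $(CA^3\Lambda)^\ell\leq Cn^{0.92}$.

\emph{Cycles with a long normal.} These are defined in the same way, with three changes. The only condition on the normals is that the one of $\pi_\ell$ has $1$-norm greater than $A$. The direction $u$ of $\{x_\ell,x_1\}$ has $1$-norm greater than $A$. Finally, each $\pi_i$ comes with two additional points, all $3\ell$ points being distinct. By Lemma \ref{lem.plane} and a dyadic decomposition, for given $x_1$ and $x_\ell$,
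$$
\sum_{\pi_\ell}\mu(\pi_\ell)^2\leq C\Lambda^2\sum_{\substack{a\perp u\\A<\|a\|_1\leq11m^2}}\frac1{\|a\|_1^2}\leq\frac{C\Lambda^2\log m}{A}.
$$
Using (\ref{eq.row}) for each of the other planes, the expected number is at most
$$
\frac{CnL\Lambda^{17}(\log m)^6}{A}=o(nL).
$$

With positive probability, a set $P$ of at least $3nL$ points remains. It has no three collinear points and satisfies (i) and (ii). If (iii) failed, consider a shortest cycle and pick two additional points of $P$ in each of its planes. All these points are distinct. This follows from the absence of collinear triples when the cycle has two planes, and from minimality otherwise. Up to a cyclic shift, we would obtain a configuration of one of the last two kinds, which is impossible.
\end{proof}

We can now prove a statement that is slightly more general than Theorem \ref{thm.2}.

\begin{thm}\label{thm.hyper}
Consider a family of quadruples of $\{1,\ldots,n\}$ in which each integer is the largest element of at most $T$ quadruples, where $T\geq n^{2.997}$. There is a placement of $\{1,\ldots,n\}$ in a cube of volume $O(T)$ such that no three points are collinear and no quadruple of the family is coplanar.
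\end{thm}
\begin{proof}
Let $m=\lceil(C_0T)^{1/3}\rceil$, where $C_0$ is a large constant. If $m>n$ or $n$ is bounded, use the points $(i,i^2,i^3)$ reduced modulo a prime between $n$ and $2n$, as in \cite{CELR}. Otherwise, take the set $P$ from Lemma \ref{lem.points}. The blocks are its intersections with the planes that contain at least four of its points.

We first form $n$ disjoint lists of $2L$ points of $P$, one at a time, without creating a cycle of length at most $12$ in the incidence graph. All degrees in this graph are at most $n^{0.007}$, so a ball of radius $10$ has at most $n^{0.08}$ nodes. As at least $nL$ points are always unused, we can greedily pick $2L$ of them at pairwise distance greater than $10$ to form the next list. We then assign the labels $1,\ldots,n$ to the lists by a uniformly random bijection. A point inherits the label of its list, and the points in no list are discarded.

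Let us define the conflicts. Denote by $\mathcal T(v)$ the set of the triples that form with $v$ a quadruple of the family whose largest element is $v$. For a set $S$ of one or two labels, let $d(v,S)$ be the number of triples of $\mathcal T(v)$ that contain $S$, so that
\begin{equation}\label{eq.d}
\sum_Sd(v,S)\leq6T.
\end{equation}
Call $S$ \emph{crowded} for $v$ and $\pi$ when
$$
d(v,S)\,\theta(\pi)^{3-|S|}\geq1.
$$
A conflict in a block $\pi$ is a point of $\pi$, with label $v$ say, together with other points of $\pi$ whose labels form either a crowded set, or a triple of $\mathcal T(v)$ with no crowded subset. If we choose one point in each list and avoid all conflicts, then no quadruple of the family is coplanar. By Theorem \ref{thm.trans}, it remains to find a labeling for which each list has at least $L$ points that satisfy (\ref{eq.cond}). Indeed, discarding the other points can only decrease $\alpha$ and $\omega$.

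Fix a list $X$ and condition on its label $v$. For each $x\in X$ in turn, reveal the labels of the other points of the blocks through $x$. By $(\ast)$, all these points lie in distinct lists, and there are at most $6LR\leq n/4$ of them. Hence, given everything revealed before the turn of $x$, any $j\leq6$ of the points in that turn receive prescribed labels with probability at most $(2/n)^j$. The expectations below are conditional in that sense. First,
$$
\mathbb E\,\alpha(x)\leq\frac{CRT}{n^3}\leq\frac{C}{C_0}L^3\log L.
$$

To bound $\omega(x)$, call a block \emph{rich} when $nL\theta(\pi)\geq L^{1/10}$. Any other block has at most $CL^{1/10}$ points. It has no crowded set either, because $d(v,S)\leq n^{3-|S|}$. These blocks therefore contribute at most $C\alpha(x)L^{3/10-4}$ to $\omega(x)$, whose expectation is at most $C/C_0$.

A rich block has at most $CnL\theta(\pi)$ points. Hence, the expected number of its subsets that carry a given set of $j$ labels is at most $C(L\theta(\pi))^j$. Recall that there is at most one block through $x$ for each normal in $\Pc$. When $d(v,S)>0$, put $\eta_S=d(v,S)^{-1/(3-|S|)}$. By Proposition \ref{prop.sums}(i), the conflicts of two or three points contribute in expectation at most
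$$
C\sum_S\sum_{\theta(a)\geq\eta_S}\theta(a)^{|S|}\leq\frac{C}{m^3}\sum_Sd(v,S).
$$

Now consider two four-point conflicts in a same rich block whose triples of labels intersect in $S$. If $S$ is not empty, then it is not crowded, and there are at most $d(v,S)^2$ choices for the two triples. By Proposition \ref{prop.sums}(ii) and (iii), the pairs of conflicts contribute in expectation at most
$$
C\sum_Sd(v,S)^2\sum_{\theta(a)<\eta_S}\theta(a)^{6-|S|}+CT^2\sum_a\theta(a)^6\leq\frac{C}{m^3}\sum_Sd(v,S)+\frac{CT^2}{m^6}.
$$
It follows from (\ref{eq.d}) that $\mathbb E\,\omega(x)\leq C/C_0$.

If $C_0$ is large enough, then by Markov's inequality $x$ violates (\ref{eq.cond}) with conditional probability at most $1/50$. Hence, more than $L$ points of $X$ violate it with probability at most $2^{2L}50^{-L}<1/n$. A union bound over the lists provides the desired labeling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
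Order the vertices so that each has at most $D$ earlier neighbors, and consider the quadruples spanned by two disjoint edges. A vertex is the last one in at most $Dk$ of them. Apply Theorem \ref{thm.hyper} with $T=Dk+n^{2.997}$. Disjoint edges are then not coplanar and no three vertices are collinear, so the placement is a grid drawing.
\end{proof}

\section{Asymptotic estimates}\label{sec.7}

We gather here the consequences of our two bounds, beginning with the question of Dujmovi\'c and Wood. Let $D$ be the least integer such that a given graph is $D$-degenerate. The graph has a subgraph of minimum degree $D$, so $k\geq D^2/2$.

\begin{proof}[Proof of Theorem \ref{thm.3}]
If $D\leq n/\log n$, the result follows from (\ref{eq.BW}). Otherwise, $k\geq n^2/(2\log^2n)$, and therefore $n^{2.997}=O(kn)$. As $Dk\leq kn$, Theorem \ref{thm.2} completes the proof.
\end{proof}

For dense graphs, we obtain the exact order of the worst-case volume.

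\begin{thm}
Fix $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $n^{0.9985}\leq D\leq n^{1-\varepsilon}$, then $\nu(n,D)=\Theta(D^2n)$.
\item[(ii)] If $n^{1.998}\leq k\leq\binom n2$, then the least volume that suffices to draw every graph with $n$ vertices and $k$ edges is $\Theta(k^{3/2})$.
\end{itemize}
\end{thm}
\begin{proof}
Assertion (i) follows from Theorems \ref{thm.1} and \ref{thm.2}. In (ii), the upper bound follows from Theorem \ref{thm.2} because $D\leq\sqrt{2k}$. The lower bound is attained by any graph that contains a clique on $\lfloor\sqrt{2k}\rfloor$ vertices.
\end{proof}

The lower bound also holds for almost all graphs of a given density. Sections \ref{sec.3} and \ref{sec.4} do not require $D$ to be an integer. Combining (\ref{eq.prob}) for $D=2n^{1-\beta}$ with (\ref{eq.BW}) and Theorem \ref{thm.2} gives the following.

\begin{thm}
Fix $\beta$ with $0<\beta<1$. With probability tending to $1$, the least volume of a grid drawing of the random graph with $n$ vertices and edge probability $n^{-\beta}$ is $\Omega(n^{3-2\beta})$ and $O(n^{3-2\beta}\log n)$. It is $\Theta(n^{3-2\beta})$ when $\beta\leq0.0015$.
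\end{thm}

\end{document}
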